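\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}}
\numberwithin{equation}{section}
\newcommand{\A}{\mathsf{a}}
\newcommand{\D}{\mathsf{d}}

\begin{document}
\title[Quasisymmetric function differences]{$L$-positivity of quasisymmetric function differences and applications to maximal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; 05A05; 06A07}
\keywords{Cell transfer, fundamental quasisymmetric function, $L$-positive, shuffle}

\begin{abstract}
We obtain new inequalities between products of two fundamental quasisymmetric functions by moving cells out of a long stretch of equal rows in one factor and into the other. They disprove the conjecture of Lam and Pylyavskyy that a product $L_\alpha L_\beta$ is maximal in the $L$-positivity order whenever it admits no cell transfer. There is a counterexample in degree $17$. We also determine exactly the shorter compositions $\beta$ for which the conjecture is true. There are five of them, and for every other $\beta$ it fails for almost all $\alpha$ that admit no cell transfer.
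\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Inequalities between products of Schur functions have been studied intensively, from \cite{LP1,LPP} to the recent papers \cite{CCPS,LN}. Their quasisymmetric counterparts are treated in \cite{LP2,LM}. In \cite{LP2}, Lam and Pylyavskyy ordered the products of two fundamental quasisymmetric functions by positivity. They showed that an operation called cell transfer increases a product, and conjectured that every product to which it does not apply is maximal. They verified this up to degree $10$, and we know of no later progress. Here we settle the conjecture in the negative and find precisely when it survives.

Our method resembles an idea of King, Welsh and van Willigenburg \cite[Theorem 2.13]{KWvW}. To move a box across a stretch of equal rows in a ribbon, they carry out a local move at every position of the stretch and combine the results. We use such a stretch to pass cells from one factor of a product to the other. No single position works for every term of the product, but every term has many positions that work, and averaging over them gives positivity.

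The rest of this section fixes notation and states the conjecture. Section~\ref{sec:diff} contains the new inequalities. The main one is Lemma~\ref{lem:transfer}, and an exact enumeration gives the small counterexample in Theorem~\ref{thm:small}. Section~\ref{sec:max} proves the classification, Theorem~\ref{thm:main}. Section~\ref{sec:count} estimates the number of counterexamples in each degree.

\subsection{Compositions and words}

A composition $\alpha=(\alpha_1,\ldots,\alpha_r)$ of $N=|\alpha|$ is encoded by the \emph{word}
$$u=\A^{\alpha_1-1}\D\,\A^{\alpha_2-1}\D\cdots\D\,\A^{\alpha_r-1}$$
of length $|u|=N-1$. We picture $u$ as a chain of $N$ \emph{cells}, with one letter, an ascent $\A$ or a descent $\D$, between each two consecutive cells. A block of consecutive cells is \emph{increasing} if all the letters inside it are $\A$, and \emph{decreasing} if they are all $\D$. The maximal increasing blocks are the \emph{rows}, and their sizes are the parts of $\alpha$. For example, $(2,2,2)$ has the word $\A\D\A\D\A$.

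A word \emph{contains} $v$ if $v$ occurs in it as consecutive letters, and otherwise it \emph{avoids} $v$. A word is \emph{alternating} if it avoids $\A\A$ and $\D\D$.

\subsection{Shuffles and colourings}

The \emph{fundamental quasisymmetric function} of $\alpha$ is
$$L_\alpha=L[u]=\sum x_{i_1}\cdots x_{i_N},$$
summed over all $i_1\le\cdots\le i_N$ with $i_j<i_{j+1}$ whenever $u_j=\D$. These functions form a basis of the quasisymmetric functions \cite{Gessel}. A non-negative linear combination of them is called \emph{$L$-positive}.

Let $\sigma$ and $\tau$ be sequences of distinct integers, with no common entry, whose ascents and descents are given by $u$ and $v$. Then $L[u]L[v]$ is the sum of $L[w]$ over all shuffles of $\sigma$ and $\tau$, where $w$ is the word of the shuffle \cite[Exercise 7.93]{EC2}. Take all entries of $\sigma$ smaller than those of $\tau$, and colour the former black and the latter white. The coefficient of $L[w]$ in $L[u]L[v]$ then counts the following objects.

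\begin{definition}
A \emph{$(u,v)$-colouring} of $w$ makes $|u|+1$ cells of $w$ black and the other $|v|+1$ cells white, in such a way that
\begin{enumerate}
\item the letter between a black cell and a white cell directly after it is $\A$, and the letter between a white cell and a black cell directly after it is $\D$;
\item if the $i$th and $(i+1)$th black cells are adjacent, then the letter between them is $u_i$, and likewise for the white cells and $v_i$.
\end{enumerate}
\end{definition}

Equivalently, we cut the cells of $v$ into blocks and insert these, in order, into distinct gaps of $u$. A block with word $x$ replaces a letter of $u$ by $\A x\D$. At the two ends it instead adds the prefix $x\D$ or the suffix $\A x$.

Two symmetries follow by exchanging the colours. Interchanging $\A$ with $\D$ in every word preserves the coefficients of products, and so does reversing every word.

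\subsection{The $L$-positivity order}

Let $PC_n$ be the set of unordered pairs $\{\alpha,\beta\}$ of compositions with $|\alpha|+|\beta|=n$. Write $\{\alpha,\beta\}\le\{\gamma,\delta\}$ if $L_\gamma L_\delta-L_\alpha L_\beta$ is $L$-positive. This is a partial order \cite[Section 4]{LP2}. The coefficients of $L_\alpha L_\beta$ sum to $\binom{n}{|\beta|}$. Hence, if $\{\alpha,\beta\}\le\{\gamma,\delta\}$ and $|\alpha|\ge|\beta|$, then the two pairs are distinct if and only if
\begin{equation}\label{eq:sizes}
|\beta|<|\gamma|,|\delta|<|\alpha|.
\end{equation}

Cell transfer for compositions is the following result.

\begin{theorem}\cite[Section 4]{LP2}\label{thm:LP}
For all words $x,v,y$, the difference $L[xv]L[vy]-L[xvy]L[v]$ is $L$-positive.
\end{theorem}

Suppose that $|\alpha|\ge|\beta|$, and let $u$ and $v$ be the words of $\alpha$ and $\beta$. We call $\{\alpha,\beta\}$ \emph{stable} if $u$ cannot be written as $xvy$ with $x$ and $y$ both non-empty. By Theorem~\ref{thm:LP}, every maximal pair is stable.

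\begin{conjecture}\cite[Section 4]{LP2}\label{conj}
The maximal elements of $PC_n$ are exactly the stable pairs.
\end{conjecture}

\section{Quasisymmetric function differences}\label{sec:diff}

We now construct $L$-positive differences in which $v$ need not occur in $u$ at all. The local move that we require is described by the next hypothesis.

\begin{hypothesis}\label{hyp}
Let $z$, $v$ and $v'$ be words with $z$ non-empty, and let $k>t\ge1$. Put $l=|v|+1$ and $s=t|z|$. Assume that
\begin{enumerate}
\item $|v'|=|v|+s$, and $v$ is both a prefix and a suffix of $v'$;
\item for each $0\le i\le l$, the word $z^k$ has a $(z^{k-t},\,v'_{i+1}\cdots v'_{i+s-1})$-colouring whose first and last cells are black.
\end{enumerate}
\end{hypothesis}

\subsection{A combinatorial approach}

\begin{lemma}\label{lem:transfer}
Assume Hypothesis~\ref{hyp}. If $M\ge(l+1)k+l$, then for all words $x$ and $y$ the difference
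$$L[xz^{M-t}y]\,L[v']-L[xz^My]\,L[v]$$
is $L$-positive.
\end{lemma}

\begin{proof}
Put $u=xz^My$ and $u'=xz^{M-t}y$. Fix a word $w$, and let $c$ and $c'$ be its numbers of $(u,v)$-colourings and $(u',v')$-colourings. We must show that $c\le c'$. For each $i$, fix one colouring $\chi_i$ as in Hypothesis~\ref{hyp}(2).

For $0\le j\le M-k$, the factorization $u=xz^j\cdot z^k\cdot z^{M-k-j}y$ singles out $k|z|+1$ consecutive cells of $u$, which we call a \emph{window}. Given a $(u,v)$-colouring of $w$, call a window \emph{free} if no white cell lies between two of its cells. The white cells occupy at most $l$ gaps of $u$, and each gap lies inside at most $k$ windows. So the number of free windows is at least
$$M-k+1-lk\ge l+1.$$

Choose a free window, and let $i$ be the number of white cells before it. The letters of $w$ inside the window spell $z^k$, so we may recolour the window by $\chi_i$. We claim that the result is a $(u',v')$-colouring of $w$.

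The two end cells of the window stay black, so outside the window the colour changes are unaffected. Since
$$u'=xz^j\cdot z^{k-t}\cdot z^{M-k-j}y,$$
the adjacent black cells before, inside and after the window all have the required letters between them. The $i$ white cells before the window keep their indices, and are correct because $v$ is a prefix of $v'$. Those inside the window have indices $i+1,\ldots,i+s$, and are correct by the choice of $\chi_i$. Those after the window have their indices raised by $s$, and are correct because $v$ is a suffix of $v'$. This proves the claim.

The new colouring and the number $i$ together determine our choices. We recover the old colouring by blackening the white cells with indices $i+1,\ldots,i+s$, and we recover the window from the position of the first of these cells and from $\chi_i$. There are at least $(l+1)c$ choices of a colouring and a free window, and at most $(l+1)c'$ possible outcomes. Hence $c\le c'$.
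\end{proof}

\subsection{Simple differences}

We apply the lemma to stretches of rows of size two and of size three. In both corollaries $x$ and $y$ are arbitrary words and $l=|v|+1$.

\begin{corollary}\label{cor:two}
Let $s$ be a positive even integer, and let $v'$ be a word of length $|v|+s$ that has $v$ as a prefix and as a suffix. If $M\ge(l+1)s+l$, then
$$L[x(\A\D)^{M-s/2}y]\,L[v']-L[x(\A\D)^My]\,L[v]$$
is $L$-positive.
\end{corollary}

\begin{proof}
Take $z=\A\D$, $k=s$ and $t=s/2$. Colour the $2s+1$ cells of $(\A\D)^s$ alternately, beginning with black. No two adjacent cells have the same colour, so this colouring satisfies Hypothesis~\ref{hyp}(2) for every $i$.
\end{proof}

A suitable $v'$ exists for every even $s\ge\max\{|v|,2\}$. Thus for any non-empty $v$ we may take $s\in\{l-1,l\}$ and $M=l^2+2l$.

\begin{corollary}\label{cor:three}
Let $v$ be a non-empty alternating word, and let $v'$ be the alternating word obtained by appending six letters to $v$. If $M\ge5l+4$, then
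$$L[x(\A\A\D)^{M-2}y]\,L[v']-L[x(\A\A\D)^My]\,L[v]$$
is $L$-positive.
\end{corollary}

\begin{proof}
Take $z=\A\A\D$, $k=4$ and $t=2$. Consider these two colourings of $z^2$:
$$\bullet\,\A\bullet\A\circ\D\bullet\A\circ\A\circ\D\,\bullet
\qquad\text{and}\qquad
\bullet\,\A\circ\A\circ\D\bullet\A\bullet\A\circ\D\,\bullet.$$
In both, the black word may be taken to be $z$. The white word may be $\D\A$ in the first and $\A\D$ in the second. So $z^2$ can be coloured with any three consecutive cells of $v'$ as its white cells. Joining two such colourings at a common black cell verifies Hypothesis~\ref{hyp}(2).
\end{proof}

\subsection{An enumerative approach}

When one factor is a single row, the coefficients can be found exactly, and a shorter stretch is enough. For a composition $c$, let $T_m(c)$ be the number of ways to cut the sequence of its parts into $m$ \emph{tiles}, where a tile consists of one or two consecutive parts and its last part is at least $2$. Let $c^-$ be $c$ without its last part.

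\begin{lemma}\label{lem:tiles}
If $|\omega|=2m+K$, then the coefficient of $L_\omega$ in $L_{(K)}L_{(2^m)}$ is $T_m(\omega)+T_m(\omega^-)$.
\end{lemma}

\begin{proof}
Let the cells of $(K)$ be black. A black cell is never followed by a descent. So in each row of $\omega$ the black cells come first, and every row except possibly the last contains a white cell. The white cells form $m$ consecutive pairs, with an ascent inside each pair and a descent between pairs. Cells of different pairs therefore lie in different rows. A pair either lies in one row, or lies in two consecutive rows of which the second also contains a black cell. Thus the pairs give a tiling of $\omega$ or of $\omega^-$. Conversely, each such tiling comes from exactly one colouring.
\end{proof}

\begin{theorem}\label{thm:small}
For $m\ge7$, the difference
$$L_{(2^{m-1})}L_{(5)}-L_{(2^m)}L_{(3)}$$
is $L$-positive.
\end{theorem}

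\begin{proof}
Let $|\omega|=2m+3$, and let $c\in\{\omega,\omega^-\}$ satisfy $T_m(c)>0$. Suppose that $c$ has $r$ parts, of which $e$ are equal to $1$. Each of these must form a tile with the part after it. The remaining parts are the vertices of a graph $G$, in which consecutive parts of $c$ are adjacent. This graph is a union of at most $e+1$ paths.

Put $j=r-m-e$, and let $N_j$ be the number of matchings of $G$ with $j$ edges. Then
$$T_m(c)=N_j\qquad\text{and}\qquad T_{m-1}(c)=N_{j+1}.$$
Since $2m+3\ge|c|\ge2r-e=2m+2j+e$, we have $2j+e\le3$. Also $G$ has $m+j-e$ vertices, so its number of edges satisfies $E\ge m+j-2e-1$.

If $j=1$, then $e\le1$ and $E\ge5$. At most $E-1$ pairs of edges meet, so
$$N_2\ge\binom E2-(E-1)\ge E=N_1.$$
If $j=0$, then $N_1=E\ge1=N_0$, unless $m=7$, $e=3$ and $G$ consists of four isolated vertices. In that case $\omega=c=(2,1,2,2,1,2,2,1,2,2)$, and Lemma~\ref{lem:tiles} gives $L_\omega$ the coefficient $1$ in both products. For every other $\omega$ we have shown that $T_m(c)\le T_{m-1}(c)$ for both choices of $c$, and the lemma completes the proof.
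\end{proof}

\begin{example}\label{ex}
The word of $(2^7)$ avoids $\A\A$, so the pair $\{(2^7),(3)\}\in PC_{17}$ is stable. It lies strictly below $\{(2^6),(5)\}$, and so Conjecture~\ref{conj} is false. The bound on $m$ cannot be lowered to $6$, since the difference then has coefficient $-1$ at $(2,1,2,2,1,2,2,1,2)$.
\end{example}

\section{Maximal pairs}\label{sec:max}

We now decide Conjecture~\ref{conj} separately for each choice of the shorter composition.

\begin{theorem}\label{thm:main}
Let $\beta$ be a composition.
\begin{enumerate}
\item If $\beta$ is one of $(1)$, $(2)$, $(1,1)$, $(2,1)$, $(1,2)$, then every stable pair $\{\alpha,\beta\}$ with $|\alpha|\ge|\beta|$ is maximal.
\item For every other $\beta$ there is a constant $\theta<1$ such that, among the stable pairs $\{\alpha,\beta\}$ with $|\alpha|=N$, the proportion that are maximal is $O(\theta^N)$.
\end{enumerate}
\end{theorem}

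\subsection{The general case}

Let the word $v$ of $\beta$ be none of $\emptyset,\A,\D,\A\D,\D\A$, and put $l=|\beta|$. Define
$$Z=\begin{cases}
(\A\D)^{l^2+2l}&\text{if $v$ is not alternating;}\\
(\A\A\D)^{5l+4}&\text{if $v$ is alternating and contains $\D\A\D$;}\\
(\D\D\A)^{5l+4}&\text{if $v=\A\D\A$.}
\end{cases}$$
These cases are exhaustive, and in each of them $Z$ avoids $v$. If the word of $\alpha$ contains $Z$, then $\{\alpha,\beta\}$ is not maximal. This follows from \eqref{eq:sizes} and Corollary~\ref{cor:two} or~\ref{cor:three}, with the letters interchanged in the third case.

It remains to see that $Z$ almost always occurs. The next lemma is a pattern theorem of the kind introduced by Kesten \cite{Kesten}, and we include a proof.

\begin{lemma}\label{lem:pattern}
Let $A_N$ be the number of words of length $N$ that avoid $v$, and let $B_N$ be the number that avoid both $v$ and $Z$. Then $B_N/A_N=O(\theta^N)$ for some $\theta<1$.
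\end{lemma}

\begin{proof}
For a letter $e$, write $\bar e$ for the other letter. Suppose first that $v$ is not of the form $e^i\bar e$ or $e\bar e^{\,i}$ with $i\ge2$.

We construct a word $g$ such that $xgy$ avoids $v$ whenever $x$ and $y$ do. Let $v$ begin with $e$ and end with $f$, and consider a word $g$ that begins with $\bar f^{\,l}$ and ends with $\bar e^{\,l}$. An occurrence of $v$ cannot end in the first of these runs or begin in the second. So any occurrence in $xgy$ lies within $x$, $g$ or $y$, and we need only choose $g$ to avoid $v$. The word $g=\bar f^{\,l}\bar e^{\,l}$ does so unless $f=\bar e$ and $v=e^if^j$. In that case $i,j\ge2$, and we take $g=e^lfef^l$.

Put $c=gZg$ and $K=|c|+|Z|$. If $x_0,\ldots,x_j$ avoid $v$ and $Z$, then $x_0cx_1c\cdots cx_j$ avoids $v$. Every occurrence of $Z$ in this word meets one of the $j$ copies of $c$, so there are at most $Kj$ occurrences. Hence, for given $j$, the word arises from at most $2^{Kj}$ sequences $x_0,\ldots,x_j$. With $B(q)=\sum B_Nq^N$, it follows that
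\begin{equation}\label{eq:series}
(N+1)A_N\ge[q^N]\sum_{j\ge0}B(q)^{j+1}\bigl(2^{-K}q^{|c|}\bigr)^j.
\end{equation}

A constant word shows that $B_N\ge1$, so $B(q)$ has radius of convergence $\rho\le1$. The sequence $B_N$ is submultiplicative, so $B_N\ge\rho^{-N}$ and $B(\rho)=\infty$. The series in \eqref{eq:series} therefore diverges at some positive $q_0<\rho$. As $A_N$ is also submultiplicative, $A_N\ge q_0^{-N}$. Since $B_N=O(q_1^{-N})$ for $q_0<q_1<\rho$, the result follows.

Now let $v=e^i\bar e$ with $i\ge2$. A word avoids $v$ exactly when it consists of a word avoiding $e^i$ followed by a power of $e$. The argument above applies to $e^i$ with the same $Z$, and gives $A_N\ge q_0^{-N}$ and $B_N=O(Nq_1^{-N})$ with $q_0<q_1<1$. The case $v=e\bar e^{\,i}$ is handled in the same way, with the power at the front.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A pair is stable exactly when the word of $\alpha$, with its first and last letters deleted, avoids $v$. So there are $4A_{N-3}$ stable pairs with $|\alpha|=N>|\beta|$. At most $4B_{N-3}$ of them are maximal, and Lemma~\ref{lem:pattern} applies.
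\end{proof}

\subsection{The five exceptions}

From now on we identify compositions with their words. We use the following principle, which is immediate from the shuffle rule.

\begin{quote}
Suppose that a shuffle is cut into consecutive blocks, some increasing, some decreasing and some unrestricted. Then its two constituents are cut into corresponding, possibly empty, blocks of the same kinds. Conversely, two such cuttings can be merged block by block to form a shuffle.
\end{quote}

Let $D(x)$ be the number of letters $\D$ before the second $\A$ of $x$, or the total number of letters $\D$ if there is no second $\A$. Two initial decreasing blocks of $x$ can cover at most $c(x)$ cells, where $c(x)=D(x)+2$ if $x$ contains $\A$ and $c(x)=D(x)+1$ otherwise. This bound is attained.

\begin{lemma}\label{lem:tests}
Suppose that $\{u,v\}\le\{p,q\}$.
\begin{enumerate}
\item If $f$ is the length of the initial, the final or the longest run of a given letter, then $f(p)+f(q)\ge f(u)+f(v)$.
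\item Neither $p$ nor $q$ has more copies of a given letter than the larger of the numbers of copies in $u$ and in $v$.
\item $c(p)+c(q)\ge c(u)+c(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merge the relevant blocks of $u$ and $v$. These are the runs in (1), all the maximal increasing blocks or all the maximal decreasing blocks in (2), and the two initial decreasing blocks in (3). The resulting word also occurs in $L[p]L[q]$, so the principle cuts $p$ and $q$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By symmetry we may take $v\in\{\emptyset,\A,\A\D\}$. Suppose that $\{u,v\}$ is stable and $\{u,v\}<\{p,q\}$. By \eqref{eq:sizes},
$$|v|<|p|,|q|<|u|,\qquad |p|+|q|=|u|+|v|.$$
In particular $|u|\ge|v|+2$, which is incompatible with stability if $v=\emptyset$. Below, (1), (2) and (3) refer to Lemma~\ref{lem:tests}.

\smallskip\noindent
\emph{Case 1: $v=\A$.} Up to reversal, $u$ is $\D^k$, $\A\D^k$ or $\A\D^k\A$ with $k\ge1$.

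If $u=\D^k$, then by (1) one of $p,q$ begins with $\A$ and the other with $\D^k$. The latter is too long.

If $u=\A\D^k$, then by (1) one word ends with $\D^k$, the other ends with $\A$, and there are at least two initial letters $\A$ in all. This accounts for all $k+2$ letters, so the second word is $\A\A$, contrary to (2).

If $u=\A\D^k\A$, then by (1) the longest runs of $\D$ have total length at least $k$, so at most three letters are $\A$. There are at least two initial and two final letters $\A$, so one word contains no $\D$. By (2) it is $\A\A$, and the other word is $\A\D^k$ or $\D^k\A$. Up to reversal it is $\D^k\A$. Now count the colourings of $\A\D\A\D^k\A$, inserting the blocks of the second factor from left to right. The coefficient of this word is $2$ in $L[u]L[\A]$ and $1$ in $L[\D^k\A]L[\A\A]$ when $k\ge2$. For $k=1$ the coefficients are $3$ and $2$. This is a contradiction.

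\smallskip
For $v=\A\D$, stability means that $u=\A^\varepsilon\D^k\A^l\D^\eta$ with $\varepsilon,\eta\in\{0,1\}$. The \emph{mirror} symmetry, which reverses each word and interchanges the letters, fixes $v$. It leaves three cases to consider.

\smallskip\noindent
\emph{Case 2: $v=\A\D$ and $u=\D^k\A^l$, with $k\ge1$ and $l\ge0$.} By (1), one word, say $p$, begins with $\D^k$, and $q$ begins with $\A$. As $p$ is shorter than $u$, we have $l\ge1$ and $p$ does not end with $\A^l$. So by (1), $p$ ends with $\D$ and $q$ ends with $\A^l$. Then (2) gives $p=\D^k$ and $q=\A^l$, which is two letters too few.

\smallskip\noindent
\emph{Case 3: $v=\A\D$ and $u=\A\D^k\A^l$, with $k\ge1$ and $l\ge0$.} The longest runs of $\D$ have total length at least $k+1$, so by (2) both words contain $\D$. There are also at least two initial and $l$ final letters $\A$. This accounts for all $k+l+3$ letters. One word ends with $\D$, so we may write
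$$p=\A^r\D^m\A^l,\qquad q=\A^{2-r}\D^j,\qquad m+j=k+1,\quad m,j\ge1.$$
By (3), $D(p)+D(q)\ge k+1$, and this forces $r=1$.

The word $u\A v=\A\D^k\A^{l+2}\D$ occurs in $L[u]L[v]$. It has a row of $l+3$ cells followed by just one cell. If $l\ge1$, then $p$ supplies at most $l+1$ cells of this row, so $q$ supplies its first two cells. If $l=0$, then one of $p,q$ supplies its first two cells, and we may call it $q$. In either case $q$ has only one further cell, so $q=\A\D$, which is too short.

\smallskip\noindent
\emph{Case 4: $v=\A\D$ and $u=\A\D^k\A^l\D$, with $k,l\ge1$.} Here $p$ and $q$ have $k+l+4$ letters in all. By (2), each has at most $k+1$ letters $\D$ and at most $l+1$ letters $\A$. There are at least two initial letters $\A$, and $c(p)+c(q)\ge k+5$. Hence one of the following holds.
\begin{itemize}
\item[(i)] One word begins with $\A\A$. The other contains $\A$ and has $k+1$ letters $\D$, none of them after a second $\A$.
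\item[(ii)] Both words begin with $\A\D$, and their first runs of $\D$ have total length at least $k+1$.
\end{itemize}
The mirror symmetry gives a second alternative.
\begin{itemize}
\item[(i$'$)] One word ends with $\D\D$. The other contains $\D$ and has $l+1$ letters $\A$, none of them before a second-last $\D$.
\item[(ii$'$)] Both words end with $\A\D$, and their last runs of $\A$ have total length at least $l+1$.
\end{itemize}
Neither word is $\A\D$, so (ii) and (ii$'$) together would require $k+l+6$ letters. By symmetry we may therefore assume (i), with $p$ beginning with $\A\A$.

The word $q$ has $k+2$ rows, as does $u=(2,1^{k-1},l+1,1)$. We may merge the two rows of $v$ into any two rows of $u$, keeping their order. The resulting composition occurs in $L[p]L[q]$, and its $i$th row must contain exactly the $i$th row of $q$, together with cells of $p$.

If (ii$'$) holds, then $q=\D^k\A\D$, and counting letters gives $p=\A^{l+1}\D$.

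If (i$'$) holds, then the word with $l+1$ letters $\A$ is $p$, since otherwise $q$ would be too long. Counting letters gives $p=\A^x\D\A^y$ and $q=\D^m\A\D^{m'}$ with $x,m'\ge2$. The row of size two in $q$ is row $m+1\le k$. Merging $v$ into the first and last rows of $u$ gives $(4,1^{k-1},l+1,2)$, and so $m=0$. The mirror argument gives $y=0$.

Thus $p=\A^{l+1}\D$, and $q$ is $\D^k\A\D$ or $\A\D^{k+1}$. Now merge $v$ into rows $k$ and $k+1$ of $u$, so that the last two rows have sizes $l+2$ and $1$. The last row contains no cell of $p$. The row before it contains $l$ cells of $p$ if $q=\D^k\A\D$, and $l+1$ cells of $p$ otherwise. These are the final cells of $p$, and $p$ ends with $\D$, so there is only one of them. Hence $l=1$, $p=\A\A\D$ and $q=\D^k\A\D$.

Finally, count the colourings of $\A\D\A\D^{k+1}\A\D$ as in Case~1. Its coefficient is $2$ in $L[u]L[v]$ and $1$ in $L[q]L[p]$ when $k\ge2$. For $k=1$ the coefficients are $3$ and $2$. This contradiction completes the proof.
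\end{proof}

\section{Application to counting counterexamples}\label{sec:count}

The poset $PC_n$ has of the order of $n2^n$ elements. By letting $\beta$ grow slowly with $n$, we find that the counterexamples make up at least an inverse polynomial fraction of the whole poset.

\begin{theorem}
For all sufficiently large $n$, at least $2^{n-27}/n^7$ stable pairs in $PC_n$ are not maximal.
\end{theorem}

\begin{proof}
Let $l=\lceil\log_2n\rceil+2$ and $\beta=(l)$. Let $\alpha$ have the word $(\A\D)^{3l+2}y$, where $|y|=n-7l-5$. Corollary~\ref{cor:two}, with $s=2$ and $v'=\A^{l+1}$, shows that $\{\alpha,\beta\}$ is not maximal. The pair is stable if $y$ avoids $\A^{l-1}$. The proportion of words $y$ that contain $\A^{l-1}$ is at most $n2^{1-l}\le\frac12$. We therefore obtain at least $2^{n-7l-6}$ pairs, and $2^l<8n$ gives the stated bound.
\end{proof}

Our results do not describe all the maximal elements of $PC_n$. Nor do they identify the first degree in which Conjecture~\ref{conj} fails. By the computation reported in \cite{LP2} and Example~\ref{ex}, that degree lies between $11$ and $17$.

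\end{document}
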